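\documentclass{llncs}
\usepackage{mathpartir,amsmath,amssymb}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\acq}{\mathit{acq}}
\newcommand{\rel}{\mathit{rel}}
\newcommand{\sync}{\mathit{sync}}
\newcommand{\skp}{\mathit{skip}}
\newcommand{\com}{\mathit{com}}
\newcommand{\alp}{\mathit{alph}}
\newcommand{\ty}{\ \&\ }
\newcommand{\ef}[1]{\langle #1\rangle}
\newcommand{\tot}{{\downarrow}}

\begin{document}

\title{B\"uchi Types for Threads, Locks\\ and Fair Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a finite, sound and complete type and effect system for the finite and infinite traces of programs with higher-order recursion, unboundedly many threads, joins and nested locks, under strongly fair scheduling. Policies may constrain the global interleaving, provided that they are recognised by a monoid in the variety $\DS$. This covers two-variable logic and modular counting. The system rests on two results: (a) for these policies, a bounded number of rounds of the depth-first scheduler reproduces every finite behaviour, however many threads there are; (b) the infinite part of a fair run can be typed without constructing its schedule. The restriction to $\DS$ is optimal: for every other monoid, effects are uncomputable.
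\end{abstract}

\section{Introduction}

Type and effect systems describe what a program may do while it runs. If the program is instrumented to issue events, a programming guideline becomes a set of admissible traces, called a \emph{policy}. Hofmann and Chen \cite{HC} showed that effects can capture liveness policies as well as safety policies. From a B\"uchi automaton they obtain a finite monoid, from the monoid a finite lattice of effects, and they compute the exact effect of any sequential program with parameterless recursive procedures.

Liveness guidelines matter most for concurrent programs. A request must be answered although the answering thread competes for locks, and this can only be expected if the scheduler is fair. Here the method meets an obstacle. Linear temporal logic is undecidable for programs that combine recursion with parallel composition, even if the threads never communicate \cite{BH}: the policy itself can force them to synchronise. One therefore has to ask for which monoids exact effects survive concurrency, and whether they then also survive locks, fairness and higher-order procedures.

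We answer both questions. We add to the language of \cite{HC} a fork-join operator, synchronised blocks over a finite set of locks, and procedure parameters of arbitrary simple type. A \emph{monitor} is a surjective morphism $h$ from event words to a finite monoid $M$. The \emph{effect} of a program records which $h$-classes contain terminating traces and which contain non-terminating fair traces. A finite monoid is in $\DS$ if its regular $\mathcal J$-classes are closed under multiplication. An elementary form of this decidable condition is given in Section~\ref{sec-mon}.

\begin{theorem}\label{thm-main}
For a monitor $h:\Sigma^*\to M$ the following are equivalent.
\begin{enumerate}
\item $M$ is in $\DS$.
\item For each finite set of locks there is a number $K$ such that every finite schedule of every program can be permuted, without changing its $h$-value, into $K$ rounds of the depth-first scheduler.
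\item Effects are computable for programs of all orders.
\item Effects are computable for programs with parameterless procedures, two threads and one lock.
\item Effects are computable for programs with command parameters, two threads and no locks.
\end{enumerate}
When these conditions hold, the finite type and effect system of Figure~\ref{fig-rules} is sound and complete.
\end{theorem}

The main work lies in the positive direction. Bounding the number of rounds is normally an under-approximation used to find bugs. We show that for $\DS$ it loses nothing, even with locks and with no bound on the number of threads. A fair infinite run needs infinitely many rounds, so this alone does not give liveness. We show that after a suitable finite prefix the order of events no longer matters, and that the remaining threads can be scheduled one critical section at a time.

Theorem~\ref{thm-main} classifies monitors, not individual policies. An individual policy can be verifiable although no monitor in $\DS$ recognises it. Corollary~\ref{cor-pol} gives a class of such policies, but we do not characterise them all.

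\subsection{Related work}

For sequential programs, B\"uchi effects have been extended to higher types by Hofmann and Ledent \cite{HL} and to Java by Erbatur, Sch\"opp and Xu \cite{ESX}. Decidability at higher types is due to Ong \cite{Ong}, and Kobayashi and Ong \cite{KO} recast it as a type system. We use Ong's theorem as a black box.

Bozzelli et al.\ \cite{BKRS} decide temporal logic with the strict modalities ``eventually'' and ``always'' and their past versions for weakly extended process rewrite systems. They also prove undecidability for two other fragments. Their systems are first-order and have no locks. Kahlon and Gupta \cite{KG} classify temporal fragments for two pushdown threads with nested locks. Reachability with nested locks is decidable for dynamic pushdown networks \cite{LMW}, also with joins \cite{GLMSW}, and pairwise reachability is decidable for higher-order programs \cite{YKM}. Mascle, Muscholl and Walukiewicz \cite{MMW} treat liveness under strong fairness for pushdown threads. They allow dynamic creation of locks, which we do not. Their specifications concern the tree of local runs and do not see the interleaving. To our knowledge, no previous result decides liveness of interleavings for higher-order programs with threads and locks.

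The closest algebraic work is that of Amarilli and Paperman \cite{AP}, who study the complexity of finding a topological sort of a finite graph in a regular language. They obtain a dichotomy for counter-free semiautomata, and they identify $\DS$ as the limit of possible tractability while leaving that case open. Classifying monitors in place of single languages follows their approach.

Several other ingredients are borrowed. Context bounds come from Qadeer and Rehof \cite{QR}, summaries with one component per round from Lal and Reps \cite{LR}, and depth-first rounds from Emmi, Qadeer and Rakamari\'c \cite{EQR}. Running completed critical sections atomically is standard in the analysis of nested locks \cite{LMW}. Our reductions adapt the use of context-free intersection by Ramalingam \cite{Ram} and of Hilbert's tenth problem by Kobayashi \cite{Kob}.

\subsection{Outline}

Section~\ref{sec-sem} defines programs and their fair traces. Section~\ref{sec-abs} describes the classes of infinite words for a monitor in $\DS$ and proves the bound on rounds (Theorem~\ref{thm-rounds}). Section~\ref{sec-types} presents the type and effect system, states its soundness and completeness, and discusses inference. Section~\ref{sec-undec} proves undecidability outside $\DS$ and assembles Theorem~\ref{thm-main}. The Appendix contains examples and the proofs of soundness and completeness.

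\section{Trace Semantics}\label{sec-sem}

Fix a finite alphabet $\Sigma$ of events and a finite set $\Lambda$ of locks. Expressions are given by
\[
e\ ::=\ \skp \mid o(a)\mid f \mid e_1;e_2\mid e_1\,?\,e_2\mid e_1\parallel e_2\mid \sync(\ell,e).
\]
The expression $o(a)$ issues the event $a$, and $?$ is non-deterministic choice. The expression $e_1\parallel e_2$ runs two threads and waits for both. The expression $\sync(\ell,e)$ runs $e$ while holding $\ell$. Locks are not re-entrant.

A program of \emph{order $0$} is a finite set of mutually recursive definitions $f=e_f$. More generally, we allow simply typed definitions $f\,x_1\cdots x_k=e_f$, where $e_f$ is an applicative term of the base type $\com$ built from the operators above. Parameters are passed by name. The order of the program is the largest order of a procedure type, so procedures with command parameters have order $1$.

Unfolding all calls in a closed expression, and inserting a unary node $\checkmark$ at each unfolding, gives its \emph{command tree}. This is the tree generated by a recursion scheme. Every infinite branch contains infinitely many $\checkmark$ nodes, because between two unfoldings a branch only descends into a finite term.

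A \emph{resolution} $\rho$ of a command tree keeps one child of each choice node. Each leaf $o(a)$ of $\rho$ is an \emph{action} with label $a$. Each $\sync$ node $x$ has two unlabelled actions $\acq(x)$ and $\rel(x)$. These two, together with all actions below $x$, form the \emph{section} $x$. Two sections are nested or disjoint.

The \emph{program order} puts $p\prec q$ in two cases:
\begin{itemize}
\item $p$ lies in the left and $q$ in the right subtree of a ``$;$'' node;
\item $p\neq q$ belong to a section $x$, and $p=\acq(x)$ or $q=\rel(x)$.
\end{itemize}
Reading $\parallel$ as ``$;$'' in this definition gives a linear order extending $\prec$, the \emph{depth-first order}. If $q$ belongs to a section $x$ and $p$ does not, then
\begin{equation}\label{eq-mod}
p\prec q \text{ implies } p\prec\acq(x),\qquad q\prec p\text{ implies }\rel(x)\prec p .
\end{equation}

An action is \emph{dead} if it lies in the right subtree of a ``$;$'' node whose left subtree is infinite, or if it is the release of a $\sync$ node with an infinite subtree. Other actions are \emph{live}. A live action has finitely many predecessors.

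\begin{definition}[Schedule]
A schedule of $\rho$ is a finite or infinite sequence $\sigma$ of distinct live actions such that
\begin{description}
\item[(S1)] each action is preceded by all its $\prec$-predecessors, and
\item[(S2)] for each lock, acquisitions and releases alternate, beginning with an acquisition.
\end{description}
A section that is acquired but not released in $\sigma$ is \emph{permanent}, and so is its lock. The schedule is \emph{fair} if every live action that does not occur in it, although all its predecessors do, is an acquisition of a permanent lock. Its \emph{trace} is its sequence of labels.
\end{definition}

This is strong fairness: a thread waits forever only for a lock that is eventually held forever. Notice that (S1) and (S2) restrict the next action only through the \emph{set} of actions performed so far. Hence, if $\alpha\beta\gamma$ and $\alpha\beta'$ are schedules and $\beta'$ is a permutation of $\beta$, then $\alpha\beta'\gamma$ is a schedule.

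\begin{definition}[Trace Semantics]
A schedule \emph{terminates} if $\rho$ is finite and all its actions occur. For a command tree $t$ we write $t\downarrow w$ if $w$ is the trace of a terminating schedule of a resolution of $t$. We write $t\uparrow w$ if $w$ is the trace of a fair schedule that does not terminate.
\end{definition}

In the second case $w$ is infinite, or it is finite because of deadlock or silent divergence. We write $\Sigma^{\leq\omega}$ for the set of finite and infinite words and $\alp(w)$ for the set of letters in $w$.

\section{B\"uchi Abstraction}\label{sec-abs}

\subsection{Monitors}\label{sec-mon}

Fix a monitor $h:\Sigma^*\to M$ and a number $N\geq1$ such that $m^N$ is idempotent for all $m\in M$. For a finite sequence $\sigma$ of actions, its \emph{value} $h(\sigma)$ is the image of its trace.

Let $\approx$ be the least equivalence on $\Sigma^{\leq\omega}$ that identifies finite words of equal value, and that identifies $u_0u_1\cdots$ with $v_0v_1\cdots$ whenever the $u_i,v_i$ are non-empty finite words with $h(u_i)=h(v_i)$. By Ramsey's theorem it has finitely many classes. A policy is \emph{recognised} by $h$ if it is a union of classes. Every policy given by a B\"uchi automaton is recognised by the monoid that records reachability, and reachability through a final state, between pairs of states. For this monitor, sets of classes correspond to the abstract values of \cite{HC}.

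\begin{definition}[Effect]
The effect of $t$ is the pair consisting of the set of classes of words $w$ with $t\downarrow w$ and the set of classes of words $w$ with $t\uparrow w$.
\end{definition}

The effect tells us, for every policy recognised by $h$, whether all traces obey it. We use the following standard description of $\DS$ \cite{Alm}. The monoid $M$ is in $\DS$ if and only if
\begin{equation}\label{eq-ds}
h(uvu)^N=h(u)\quad\text{whenever $h(u)$ is idempotent and }\alp(v)\subseteq\alp(u).
\end{equation}
The variety contains all finite groups and all finite commutative monoids, and it is closed under products. Until Section~\ref{sec-undec} we assume \eqref{eq-ds}.

A word has the \emph{signature} $(s,A)$, where $s\in M$ and $A\subseteq\Sigma$, if it can be written as $uw'$ with $h(u)=s$, $\alp(w')=A$, and every letter of $A$ occurring infinitely often in $w'$. For $A=\emptyset$ this describes the finite words of value $s$. The pair $(s,A)$ is \emph{stable} if for every $x\in A^*$ there is $z\in A^*$ with $s\,h(xz)=s$.

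\begin{lemma}\label{lem-sig}
\begin{itemize}
\item[(a)] Every word has a stable signature. For an infinite word, the prefix $u$ can be chosen arbitrarily long.
\item[(b)] All words with a given stable signature $(s,A)$ lie in one class, which we denote by $[s,A]$.
\item[(c)] If $(s,A)$ is stable and $x\in A^*$, then $(s\,h(x),A)$ is stable and $[s\,h(x),A]=[s,A]$.
\end{itemize}
\end{lemma}
\begin{proof}
Everything is clear for finite words, so let $A\neq\emptyset$.

(a) By Ramsey's theorem, an infinite word factorises as $x_0x_1x_2\cdots$, where all $x_i$ with $i\geq1$ have the same alphabet $A$ and the same idempotent value $e$. Every prefix $x_0\cdots x_k$ with $k\geq1$ has the value $s=h(x_0)e$. For $x\in A^*$, \eqref{eq-ds} gives $s=s(e\,h(x)\,e)^N$. As $se=s$, this element lies in $s\,h(x)\,h(A^*)$.

(b) Let $x,y$ have alphabet $A$ and idempotent values, and let $p\in A^*$. Using \eqref{eq-ds} in the first and last steps,
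\[
x^\omega\approx(xpyx)^\omega=xp\,(yxxp)^\omega\approx xp\,(yxxpy)^\omega\approx xp\,y^\omega .
\]
The same holds after prefixing a finite word. By Ramsey's theorem, two words with signature $(s,A)$ are equivalent to $ux_0x^\omega$ and $uy_0y^\omega$ for some such $x,y$, where $h(u)=s$ and $x_0,y_0\in A^+$. Choose $z\in A^*$ with $s\,h(x_0xz)=s$. Taking $p=zy_0$ we get $ux_0x^\omega\approx ux_0xzy_0y^\omega\approx uy_0y^\omega$.

(c) If $s\,h(xx'z)=s$, then $s\,h(x)\,h(x'zx)=s\,h(x)$, which gives stability. If $h(u)=s$ and $\alp(y)=A$, then the word $uxy^\omega$ has both signatures. \qed
\end{proof}

\subsection{Bounding the scheduler}

A sequence of actions is \emph{sorted} if it increases in the depth-first order. It \emph{has $k$ rounds} if it is a concatenation of at most $k$ sorted sequences. We first rearrange schedules without regard to the monitor.

Let $\alpha\beta$ be a finite schedule. Call a section \emph{closing} if it is acquired in $\alpha$ and released in $\beta$. Call it \emph{internal} if it is acquired and released in $\beta$, and \emph{opening} if it is acquired in $\beta$ and not released there. Let $\beta_1$ be the subsequence of $\beta$ formed by the actions that belong to closing sections. Let $\beta_3$ be the subsequence for opening sections, and let $\beta_2$ be the rest.

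\begin{lemma}\label{lem-sep}
The sequences $\beta_1$ and $\beta_3$ are disjoint, and $\alpha\beta_1\beta_2\beta_3$ is a schedule. The acquisition and the release of an internal section lie in the same $\beta_i$.
\end{lemma}
\begin{proof}
A section inside a closing section is released by the end of $\beta$. A section around a closing section is acquired in $\alpha$. Neither can be opening, so $\beta_1$ and $\beta_3$ are disjoint. The last claim holds because sections are nested or disjoint.

For (S1), let $p\prec q$ both occur in $\beta$. If $q$ belongs to a closing section $x$, then so does $p$. Otherwise \eqref{eq-mod} would give $p\prec\acq(x)$, placing $p$ in $\alpha$. If $p$ belongs to an opening section $x$, then so does $q$. Otherwise $\rel(x)\prec q$, and $x$ would have been released.

For (S2), the operations on one lock in $\beta$ consist of possibly the release of a closing section, then acquire-release pairs of internal sections, and finally possibly the acquisition of an opening section. The rearrangement keeps the initial release first and the final acquisition last, and it permutes whole pairs. \qed
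\end{proof}

\begin{lemma}\label{lem-block}
Let $\alpha\beta$ be a finite schedule in which $\beta$ operates on at most $n$ locks. Then $\beta$ has a permutation $\beta'$ with $c_n=2^{n+2}-3$ rounds such that $\alpha\beta'$ is a schedule.
\end{lemma}
\begin{proof}
We use induction on $n$ and treat the three parts of Lemma~\ref{lem-sep} separately.

The part $\beta_2$ can be sorted. This preserves (S1), since the depth-first order extends $\prec$. All lock operations in $\beta_2$ belong to internal sections, so their locks are free before $\beta_2$. Two such sections with the same lock are not nested, since both were acquired in a schedule. After sorting, one therefore ends before the other begins, and (S2) holds.

If $n=0$, then $\beta_1$ and $\beta_3$ are empty and we are done. Otherwise, a non-empty $\beta_1$ ends with the release of a closing section. Its lock is held throughout the rest of $\beta_1$, which therefore operates on at most $n-1$ locks. Likewise, a non-empty $\beta_3$ begins with the acquisition of an opening section, whose lock is held throughout the rest of $\beta_3$. The induction hypothesis gives $2(c_{n-1}+1)+1=c_n$ rounds in total. \qed
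\end{proof}

This rearrangement may change the value. The next proof shows that the changes cancel if we make the same change $N$ times.

\begin{theorem}[Round Bound]\label{thm-rounds}
There is a number $K$, computable from $M$ and $|\Lambda|$, such that every finite schedule can be permuted into a schedule with $K$ rounds and the same value.
\end{theorem}
\begin{proof}
Put $c=c_{|\Lambda|}$. By Ramsey's theorem, choose $K$ so that every colouring of the pairs from a $K$-element set with colours in $M\times M$ has a homogeneous subset of size $(2N+1)(c+1)+1$.

Among the permutations of the given schedule that are schedules of the same value, take a concatenation $\pi_1\cdots\pi_r$ of sorted sequences with $r$ minimal. Suppose that $r>K$. For $0\leq i<j\leq r$, let $\beta_{ij}=\pi_{i+1}\cdots\pi_j$. Let $\beta'_{ij}$ be a permutation of it with $c$ rounds, given by Lemma~\ref{lem-block}. Colour $\{i,j\}$ with $(h(\beta_{ij}),h(\beta'_{ij}))$, and take a homogeneous set of the stated size, with colour $(e,d)$.

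The element $e$ is idempotent. Since $\beta_{ij}$ and $\beta'_{ij}$ contain the same letters, \eqref{eq-ds} gives $(ede)^N=e$. Taking every $(c+1)$-st element of the homogeneous set, we obtain $2N+1$ consecutive factors, each of value $e$ and each made of at least $c+1$ of the $\pi_i$. Replace every second factor by its permutation. The result is a schedule, and the value of this stretch is now $(ed)^Ne=(ede)^N=e$, as before. But the number of sorted sequences has decreased, a contradiction. \qed
\end{proof}

\section{Type and Effect System}\label{sec-types}

A derivation describes one fair run. It assigns a round in $\{1,\dots,K\}$ to finitely many actions, which we call \emph{early}. All other actions of the run are \emph{late} and get the round $\infty$. Early actions are evaluated in the monitor. For late actions we check only which letters occur and that the locks can be granted. The system is parameterised by the set $A\subseteq\Sigma$ of letters that are to occur infinitely often.

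Let $\mathcal L$ be the monoid of partial functions on $\mathcal P(\Lambda)$, composed from left to right. Acquiring $\ell$ maps $Q$ to $Q\cup\{\ell\}$ if $\ell\notin Q$. Releasing $\ell$ maps $Q$ to $Q\setminus\{\ell\}$ if $\ell\in Q$. Every action then has an image in $M\times\mathcal L$.

A \emph{summary} is a triple $r=(\bar m,D,c)$ with the following components.
\begin{itemize}
\item The tuple $\bar m\in(M\times\mathcal L)^K$ gives, for each round, the product of its actions in depth-first order.
\item The set $D\subseteq A$ contains letters that are promised to occur late.
\item The component $c$ is $\tot$ if the command finishes, and then $r$ is called \emph{total}. Otherwise $c$ is a subset of $A$ whose letters are promised to occur infinitely often.
\end{itemize}
Summaries form a finite monoid. Tuples are multiplied componentwise, sets are united, and $\tot$ is neutral in the last component. The unit is $\mathbf 1=(\bar1,\emptyset,\tot)$. For an event or lock operation $p$ and $k\leq K$, let $[p]_k$ be the summary that differs from $\mathbf1$ only by having the image of $p$ in round $k$.

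\begin{definition}[Atomic Effect]
An atomic effect is a tuple $\ef{P,i,j,r}$, where $P\subseteq\Lambda$, $i\leq j$ are in $\{1,\dots,K,\infty\}$, and $r$ is a summary.
\end{definition}

Here $P$ is the set of locks unavailable to late actions, and $i,j$ bound the rounds that may be used. The rules are given in Figure~\ref{fig-rules}. A \emph{derivation} is a finite or infinite tree of rule instances in which every infinite branch uses \textsc{Renew} infinitely often. For parameterless procedures, Section~\ref{sec-inf} replaces this condition by a fixpoint on a finite lattice.

\begin{figure}[t]
{\small
\begin{mathpar}
\inferrule[Skip]{ }{\skp\ty\ef{P,i,j,\mathbf1}}
\and
\inferrule[Early]{i\leq k\leq j\\ k\leq K}{o(a)\ty\ef{P,i,j,[a]_k}}
\and
\inferrule[Late]{a\in A\\ D\subseteq\{a\}}{o(a)\ty\ef{P,i,\infty,(\bar1,D,\tot)}}
\and
\inferrule[Choice]{t_n\ty\tau\\ n\in\{1,2\}}{t_1\,?\,t_2\ty\tau}
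\and
\inferrule[Par]{t_1\ty\ef{P,i,j,r_1}\\ t_2\ty\ef{P,i,j,r_2}}{t_1\parallel t_2\ty\ef{P,i,j,r_1r_2}}
\and
\inferrule[Seq]{t_1\ty\ef{P,i,k,r_1}\\ r_1\text{ total}\\\\ t_2\ty\ef{P,k,j,r_2}}{t_1;t_2\ty\ef{P,i,j,r_1r_2}}
\and
\inferrule[Stuck]{t_1\ty\ef{P,i,j,r}\\ r\text{ not total}}{t_1;t_2\ty\ef{P,i,j,r}}
\and
\inferrule[Sync]{t\ty\ef{P,k,l,r}\\ r\text{ total}\\\\ i\leq k\leq l\leq j\\ l\leq K}{\sync(\ell,t)\ty\ef{P,i,j,[\acq\,\ell]_k\,r\,[\rel\,\ell]_l}}
\and
\inferrule[Hold]{t\ty\ef{P,k,j,r}\\ r\text{ not total}\\\\ i\leq k\leq K}{\sync(\ell,t)\ty\ef{P,i,j,[\acq\,\ell]_k\,r}}
\and
\inferrule[LateSync]{t\ty\ef{P\cup\{\ell\},\infty,\infty,r}\\\\ r\text{ total}\\ \ell\notin P}{\sync(\ell,t)\ty\ef{P,i,\infty,r}}
\and
\inferrule[Block]{\ell\in P}{\sync(\ell,t)\ty\ef{P,i,j,(\bar1,\emptyset,\emptyset)}}
\and
\inferrule[Call]{t\ty\tau}{\checkmark t\ty\tau}
\and
\inferrule[Renew]{t\ty\ef{P,\infty,\infty,(\bar1,C,C)}\\ C\subseteq A}{\checkmark t\ty\ef{P,i,\infty,(\bar1,\emptyset,C)}}
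\end{mathpar}}
\caption{The Type and Effect System}\label{fig-rules}
\end{figure}

Say that $\bar m$ \emph{yields} $(s,P)$ if $m_1\cdots m_K=(s,\lambda)$ and $\lambda(\emptyset)=P$. We read two sets of classes off the system.
\begin{itemize}
\item $\mathcal U(t)$ consists of the classes $[s,\emptyset]$ such that, for $A=\emptyset$, some judgement $t\ty\ef{\emptyset,1,K,(\bar m,\emptyset,\tot)}$ is derivable where $\bar m$ yields $(s,\emptyset)$.
\item $\mathcal V(t)$ consists of the classes $[s,A]$ with $(s,A)$ stable such that, in the system for $A$, some judgement $t\ty\ef{P,1,\infty,(\bar m,\emptyset,A)}$ is derivable where $\bar m$ yields $(s,P)$.
\end{itemize}

\begin{theorem}[Soundness]\label{thm-sound}
If $t\downarrow w$, then the class of $w$ is in $\mathcal U(t)$. If $t\uparrow w$, then it is in $\mathcal V(t)$.
\end{theorem}

\begin{theorem}[Completeness]\label{thm-compl}
Every class in $\mathcal U(t)$ contains a word $w$ with $t\downarrow w$. Every class in $\mathcal V(t)$ contains a word $w$ with $t\uparrow w$.
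\end{theorem}

Thus $(\mathcal U(t),\mathcal V(t))$ is exactly the effect of $t$. For soundness, Lemma~\ref{lem-sep} turns a long prefix of a fair schedule into one after which only permanent locks are held, and Theorem~\ref{thm-rounds} compresses it into $K$ rounds. For completeness, we run the early actions round by round and then the late sections one at a time. Both proofs are in Appendix~\ref{app-proofs}.

\subsection{Type inference and complexity}\label{sec-inf}

Consider first a program of order $0$. An \emph{environment} $\Delta$ assigns to each procedure a set of atomic effects. Let $E_\Delta(e)$ be the set of atomic effects obtained for the expression $e$ from the rules other than \textsc{Call} and \textsc{Renew}, using the axioms $f\ty\tau$ for $\tau\in\Delta(f)$. This set is computed compositionally in a finite lattice. Put
\begin{align*}
\Phi(X,Y)(f)\ =\ E_Y(e_f)\ \cup\ \{\,&\ef{P,i,\infty,(\bar1,\emptyset,C)}\ \mid\\
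&\ef{P,\infty,\infty,(\bar1,C,C)}\in E_X(e_f)\,\}.
\end{align*}

\begin{lemma}\label{lem-fix}
The environment $\Delta^*=\nu X.\mu Y.\Phi(X,Y)$ assigns to each procedure exactly the atomic effects derivable for its command tree.
\end{lemma}
\begin{proof}
Let $V$ be the environment of derivable effects. By K\"onig's lemma, a derivation becomes finite when it is cut at its uses of \textsc{Renew}. Induction on the height of this finite part gives $V\subseteq\mu Y.\Phi(V,Y)$. Hence $V\subseteq\Delta^*$.

Conversely, each $\tau\in\Delta^*(f)$ appears at a finite stage of the iteration for $\mu Y.\Phi(\Delta^*,Y)$. It is justified either by \textsc{Call} from effects of earlier stages, or by \textsc{Renew} from effects in $\Delta^*$. Unfolding these justifications gives a derivation, since stages decrease between uses of \textsc{Renew}. \qed
\end{proof}

For fixed $h$ and $\Lambda$ there is a constant number of atomic effects, so inference takes time polynomial in the size of the program.

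For higher orders, observe that the rules are the transitions of a non-deterministic B\"uchi tree automaton. Its states are the atomic effects, each with a flag marking the use of \textsc{Renew}, and one further state that accepts the subtrees receiving no judgement. Ong's theorem \cite{Ong} says that acceptance of the tree generated by an order-$n$ recursion scheme by an alternating parity tree automaton is decidable in $n$-fold exponential time. So, for fixed $h$ and $\Lambda$, effects of programs of order $n\geq1$ are computable in that time. The construction of \cite{KO} turns the same automaton into a finite intersection type system for the procedures. Our constant $K$ is a Ramsey number, and we have not tried to optimise it.

\begin{corollary}\label{cor-pol}
For programs of all orders, it is decidable whether all terminating and all fair non-terminating traces obey a policy, in each of the following cases.
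\begin{itemize}
\item[(a)] The policy is a Boolean combination of conditions recognised by finite groups and sentences of two-variable first-order logic with $<$.
\item[(b)] The set of violations is the image, under a surjective renaming of letters, of a language recognised by a monitor in $\DS$.
\item[(c)] The policy is defined by a $\forall^*\exists^*$ sentence of first-order logic with $<$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) Two-variable sentences are recognised by monoids in a subvariety of $\DS$ \cite{DK}, and $\DS$ is closed under products. To compare a class $[s,A]$ with the policy, test one finite or ultimately periodic word in it.

(b) Replace each $o(a)$ by a choice among the preimages of $a$, and compute the effect of the new program.

(c) The violations are defined by an $\exists^*\forall^*$ sentence. Mark the positions of the existential witnesses in the letters. The marked words are described by a Boolean combination of conditions on scattered subwords of bounded length. The monitor recording these subwords satisfies \eqref{eq-ds}, so (b) applies. \qed
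\end{proof}

\section{Undecidability outside $\DS$}\label{sec-undec}

We now assume that \eqref{eq-ds} fails. For a word $w$, we write $o(w)$ for the command that issues its letters in order.

\begin{lemma}\label{lem-bad}
There are an idempotent $e\in M$, words $u,v$ and non-empty words $x,y$ such that $h(uy(xy)^nv)=e$ for all $n\geq0$, while no word of value $e$ has the factor $yy$.
\end{lemma}
\begin{proof}
For an idempotent $e$, let $F_e$ be the set of factors of words of value $e$. Suppose that $F_e$ is closed under concatenation, and let $h(w)=e$ and $\alp(w')\subseteq\alp(w)$. Then $ww'w\in F_e$, so $e\,h(w')\,e$ is $\mathcal J$-equivalent to $e$. In a finite monoid it then lies in the maximal subgroup with identity $e$, and its $N$-th power is $e$.

Since \eqref{eq-ds} fails, there are therefore an idempotent $e$ and $p,q\in F_e$ with $pq\notin F_e$. Write $e=h(uqv')=h(u'pv)$, and put $y=qv'u'p$ and $x=vu$. Then $h(uyv)=e$ and $uy(xy)^nv=(uyv)^{n+1}$. The word $yy$ has the factor $pq$, so it is not in $F_e$. It follows that $x$ and $y$ are non-empty. \qed
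\end{proof}

\begin{theorem}\label{thm-undec}
It is undecidable whether a program has a terminating trace of value $e$. This holds
\begin{itemize}
\item[(a)] for programs of order $0$ with two threads and one lock, and
\item[(b)] for programs of order $1$ with two threads and no locks.
\end{itemize}
\end{theorem}
\begin{proof}
(a) We reduce from non-emptiness of the intersection of two context-free languages $L_1,L_2\subseteq\{2,4\}^*$. Let $X=\sync(\ell,o(x))$ and $Y=\sync(\ell,o(y))$. Turn a grammar for $L_1$ into a procedure $f$ by replacing each terminal $d$ by the block $X^dY^d$. Turn a grammar for $L_2$ into a procedure $g$ using the block $Y^dX^d$. Consider
\[
o(uy)\,;\,(f\parallel g)\,;\,o(v).
\]
Because of the lock, a terminating run interleaves whole copies of $X$ and $Y$. This gives a word $\zeta\in\{X,Y\}^*$ with equally many of each. If $Y\zeta$ has no factor $YY$, then $\zeta\in(XY)^*$. By Lemma~\ref{lem-bad}, the trace thus has value $e$ exactly if $\zeta\in(XY)^*$.

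If both threads choose the same word over $\{2,4\}$, they can alternate block by block. Conversely, suppose that they alternate, and that their next blocks are $X^dY^d$ and $Y^{d'}X^{d'}$. At first each $X$ comes from $f$. Each $Y$ comes from $g$, unless $f$ has just issued the last $X$ of its block.

If $d>d'$, then after two pairs both threads continue with $XX$, and alternation fails. So $d\leq d'$. If the $d$-th $Y$ comes from $f$, or if $d<d'$, then both threads continue with $Y$ when an $X$ is needed. Hence $d=d'$, and after $d$ pairs the remainders of the blocks are $Y^d$ in $f$ and $X^d$ in $g$.

The next $d$ copies of $X$ come from $g$, and the copies of $Y$ between them come from $f$. The final $Y$ also comes from $f$, since otherwise both threads again continue with $Y$. So the two blocks end together. A single thread with blocks left cannot alternate. Therefore both threads chose the same word.

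(b) Let $z=yy$ and $z'=uxv$. Let $S$ be the set of pairs $(n,m)$ such that some interleaving of $z^n$ and $z'^{\,m}$ has value $e$. The word $uyxyv$ is an interleaving of $z$ and $z'$, so $(n,n)\in S$ for all $n\geq1$. Every copy of $z$ must be interrupted by a letter of the other thread, so $n\leq|z'|\,m$ on $S$.

Interleavings of value $e$, with letters coloured by their thread, form a regular language. By Parikh's theorem, $S$ is a finite union of linear sets. By the inequality just shown, every non-zero period $(\pi_1,\pi_2)$ has $\pi_2>0$. Choose a period that maximises $\theta=\pi_1/\pi_2$, and let $(b_1,b_2)$ be the base of its linear set. Then $\pi_1>0$, and $n-\theta m$ is bounded above on $S$. Choose an integer $k$ such that $b_1-\theta b_2+k\pi_1$ exceeds this bound. For natural numbers $p\geq q$ we then have
\[
(b_1+k\pi_1p,\ b_2+k\pi_2q)\in S\quad\Longleftrightarrow\quad p=q .
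\]

It is undecidable whether two polynomials $G,H$ with natural coefficients agree at some tuple $\bar n$ of natural numbers \cite{Mat}. Put $p=G^2+H^2$ and $q=2GH$. Then $p\geq q$, with equality exactly where $G=H$.

Define a procedure with two command parameters for each monomial $\mu$ of degree at most that of $p$. They issue $z^{\mu(\bar n)}$ and $z'^{\,\mu(\bar n)}$, and initially $\bar n=0$. The procedure may call itself with one component of $\bar n$ incremented. The new arguments are sequential compositions of the old ones, because each new monomial value is a combination of the old values with natural coefficients. Alternatively, the procedure runs in parallel the commands issuing $z^{b_1+k\pi_1p(\bar n)}$ and $z'^{\,b_2+k\pi_2q(\bar n)}$. It has a terminating trace of value $e$ exactly if $G=H$ has a solution. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-main}]
Condition 1 implies 2 by Theorem~\ref{thm-rounds}, and it implies 3 by Section~\ref{sec-types}. Condition 3 implies 4 and 5, and each of these implies 1 by Theorem~\ref{thm-undec}. Finally, the parts of Theorems~\ref{thm-sound} and~\ref{thm-compl} about terminating traces use the monitor only through the round bound. Under condition 2 the values of terminating traces are therefore computable, and Theorem~\ref{thm-undec} gives 1. \qed
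\end{proof}

\section{Conclusions}

Exact B\"uchi effects extend to concurrent programs precisely for the monitors in $\DS$. Within this class, higher-order recursion, unbounded thread creation, joins, nested locks and strong fairness can all be admitted together. Outside it, two threads already make effects uncomputable. The resulting system keeps the features of its sequential predecessor: its effects come from a finite set determined by the monitor and the locks, and recursion among parameterless procedures is handled by fixpoint iteration.

Three questions remain open. The first is to classify individual policies. The second is to find the least sufficient number of rounds. The third is to extend the result to dynamically created locks as in \cite{MMW}, where Lemma~\ref{lem-block} no longer gives a uniform bound.

\begin{thebibliography}{99}
\bibitem{Alm} J. Almeida. \emph{Finite Semigroups and Universal Algebra}. World Scientific, 1994.
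\bibitem{AP} A. Amarilli, C. Paperman. Topological sorting with regular constraints. ICALP 2018.
\bibitem{BH} A. Bouajjani, P. Habermehl. Constrained properties, semilinear systems, and Petri nets. CONCUR 1996.
\bibitem{BKRS} L. Bozzelli, M. K\v ret\'insk\'y, V. \v Reh\'ak, J. Strej\v cek. On decidability of LTL model checking for process rewrite systems. \emph{Acta Informatica} 46, 2009.
\bibitem{DK} V. Diekert, M. Kufleitner. Fragments of first-order logic over infinite words. \emph{Theory of Computing Systems} 48, 2011.
\bibitem{EQR} M. Emmi, S. Qadeer, Z. Rakamari\'c. Delay-bounded scheduling. POPL 2011.
\bibitem{ESX} S. Erbatur, U. Sch\"opp, C. Xu. Type-based enforcement of infinitary trace properties for Java. PPDP 2021.
\bibitem{GLMSW} T. M. Gawlitza, P. Lammich, M. M\"uller-Olm, H. Seidl, A. Wenner. Join-lock-sensitive forward reachability analysis for concurrent programs with dynamic process creation. VMCAI 2011.
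\bibitem{HC} M. Hofmann, W. Chen. B\"uchi types for infinite traces and liveness. arXiv preprint, January 2014.
\bibitem{HL} M. Hofmann, J. Ledent. A cartesian-closed category for higher-order model checking. LICS 2017.
\bibitem{KG} V. Kahlon, A. Gupta. On the analysis of interacting pushdown systems. POPL 2007.
\bibitem{Kob} N. Kobayashi. Inclusion between the frontier language of a non-deterministic recursive program scheme and the Dyck language is undecidable. \emph{Theoretical Computer Science} 777, 2019.
\bibitem{KO} N. Kobayashi, C.-H. L. Ong. A type system equivalent to the modal mu-calculus model checking of higher-order recursion schemes. LICS 2009.
\bibitem{LR} A. Lal, T. Reps. Reducing concurrent analysis under a context bound to sequential analysis. CAV 2008.
\bibitem{LMW} P. Lammich, M. M\"uller-Olm, A. Wenner. Predecessor sets of dynamic pushdown networks with tree-regular constraints. CAV 2009.
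\bibitem{MMW} C. Mascle, A. Muscholl, I. Walukiewicz. Model-checking parametric lock-sharing systems against regular constraints. CONCUR 2023.
\bibitem{Mat} Y. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.
\bibitem{Ong} C.-H. L. Ong. On model-checking trees generated by higher-order recursion schemes. LICS 2006.
\bibitem{QR} S. Qadeer, J. Rehof. Context-bounded model checking of concurrent software. TACAS 2005.
\bibitem{Ram} G. Ramalingam. Context-sensitive synchronization-sensitive analysis is undecidable. \emph{ACM TOPLAS} 22, 2000.
\bibitem{YKM} K. Yasukata, N. Kobayashi, K. Matsuda. Pairwise reachability analysis for higher order concurrent programs by higher-order model checking. CONCUR 2014.
\end{thebibliography}

\appendix
\section{Examples}

\begin{example}
Let the events be requests $a$ and grants $b$. The policy says that every request is followed by a later grant. It is recognised by the monitor that records the last letter and the set of letters of a word, and this monitor satisfies \eqref{eq-ds}. Consider
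\begin{align*}
\mathit{server}&=o(a)\,;\,(\mathit{worker}\parallel\mathit{server})\\
\mathit{worker}&=\sync(\ell_1,\sync(\ell_2,o(b)))\ ?\ \sync(\ell_2,\sync(\ell_1,o(b))).
\end{align*}
Take $A=\{a\}$ and $P=\{\ell_1,\ell_2\}$, and let $\tau=\ef{P,\infty,\infty,(\bar1,\emptyset,\{a\})}$. Type $o(a)$ by \textsc{Late}, the worker by \textsc{Block}, and the recursive call by $\tau$. The body of the server then has the summary
\[
(\bar1,\{a\},\tot)\,(\bar1,\emptyset,\emptyset)\,(\bar1,\emptyset,\{a\})=(\bar1,\{a\},\{a\}).
\]
So \textsc{Renew} gives $\mathit{server}\ty\tau$.

Now let the first two workers make different choices, and type each by \textsc{Hold} over \textsc{Block} in round $1$. Together with the first two requests, this gives a tuple that yields $(h(aa),P)$. Hence the effect contains the class of $a^\omega$, and the policy is violated: after a deadlock between two workers, the server accepts requests forever without granting any.

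If we delete the second alternative of the worker, no lock is ever permanent. Every fair trace then has infinitely many grants, and by Theorem~\ref{thm-compl} the system reports no violation.
\end{example}

\begin{example}
The syntactic monoid of $(ab)^*$ is not in $\DS$, as $u=ab$ and $v=a$ violate \eqref{eq-ds}. The command $o(a^n)\parallel o(b^n)$ has exactly one schedule with a trace in $(ab)^*$. In depth-first order every $a$ precedes every $b$, so this schedule needs $n$ rounds.
\end{example}

\section{Proofs}\label{app-proofs}

\begin{proof}[of Theorem~\ref{thm-sound}]
Let $\sigma$ be a fair schedule of a resolution $\rho$ of $t$, with trace $w$, and let $P$ be its set of permanent locks.

\emph{Assigning rounds.} If $\sigma$ terminates, put $A=\emptyset$ and let $\sigma_0=\sigma$.

Otherwise, by Lemma~\ref{lem-sig}(a), there is a finite prefix $\alpha$ of $\sigma$ that contains all permanent acquisitions and whose trace witnesses a stable signature $(h(\alpha),A)$ of $w$. Extend it to a finite prefix $\alpha\beta$ in which every non-permanent section acquired in $\alpha$ is released. By Lemma~\ref{lem-sep}, $\sigma_0=\alpha\beta_1$ is a schedule, and the sections held after it are exactly the permanent ones. The letters of $\beta_1$ lie in $A$. By Lemma~\ref{lem-sig}(c), the pair $(h(\sigma_0),A)$ is stable and $w\in[h(\sigma_0),A]$.

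In both cases, permute $\sigma_0$ into $K$ rounds by Theorem~\ref{thm-rounds}, and give each of its actions its round. Give the other actions of $\sigma$ the round $\infty$. We then have the following facts.
\begin{itemize}
\item Rounds are monotone with respect to $\prec$.
\item All late events lie in $A$, and all permanent acquisitions are early.
\item A section released in $\sigma$ is entirely early or entirely late.
\item A late section is acquired after $\alpha$. Its lock is therefore outside $P$, and it also differs from the locks of the enclosing sections.
\end{itemize}

\emph{Choosing rules.} A node of $\rho$ is \emph{finished} if its subtree is finite and all its actions occur in $\sigma$. The root is \emph{reached}. So are the children of a reached node, with two exceptions: the right child of ``$;$'' is reached only if the left child is finished, and the body of a section only if the section is acquired. Every action of $\sigma$ belongs to a reached node. By fairness, every reached event occurs, every reached section is acquired or has its lock in $P$, and an acquired section with a finished body is released.

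We give a judgement to each reached node. At an event we use \textsc{Early} or \textsc{Late}, according to its round. At ``$;$'' we use \textsc{Seq} if the left child is finished, and \textsc{Stuck} otherwise. At a section we use \textsc{Block} if it is not acquired, \textsc{Hold} if it is permanent, and otherwise \textsc{Sync} or \textsc{LateSync} according to its rounds. At $\skp$, $?$ and $\parallel$ the rule is determined by $\rho$. The choice at $\checkmark$ nodes is described below.

\emph{Choosing atomic effects.} The lock set at the root is $P$, and it changes only as \textsc{LateSync} prescribes. The bounds at the root are $(1,K)$ if $\sigma$ terminates and $(1,\infty)$ otherwise. In \textsc{Seq}, let $k$ be the maximum of $i$ and the rounds occurring in the left subtree. In \textsc{Sync} and \textsc{Hold}, use the rounds of the lock operations. By monotonicity, the rounds in each subtree lie within its bounds. Unfinished nodes have the upper bound $\infty$.

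The tuple $\bar m$ at a node is the product, for each round and in depth-first order, of the early actions of its subtree. The component $c$ is $\tot$ if the node is finished. Otherwise it is the set of letters that occur infinitely often among the actions of $\sigma$ in its subtree.

For the component $D$ we maintain a finite set of designated late events, which is empty at the root. At each node, $D$ is the set of letters of the designated events in its subtree. We use \textsc{Renew} at a $\checkmark$ node if it is unfinished and its subtree contains neither early actions nor designated events. We then designate, for each $a\in c$, one event $a$ of $\sigma$ in that subtree. At the other $\checkmark$ nodes we use \textsc{Call}.

With these choices every step is an instance of its rule. On an infinite branch all nodes are unfinished, and infinitely many are $\checkmark$ nodes. The branch eventually leaves behind the finitely many early actions, and it leaves behind any finite set of designated events. So it uses \textsc{Renew} infinitely often. At the root, $D$ is empty and $\bar m$ yields $(h(\sigma_0),P)$. The component $c$ is $\tot$ if $\sigma$ terminates and $A$ otherwise, as required. \qed
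\end{proof}

\begin{proof}[of Theorem~\ref{thm-compl}]
Fix a derivation of one of the judgements defining $\mathcal U(t)$ or $\mathcal V(t)$, whose tuple yields $(s,P)$. Let $\rho$ follow the uses of \textsc{Choice}, and resolve the other choices arbitrarily. Let $E$ be the set of actions introduced by \textsc{Early}, \textsc{Late}, \textsc{Sync}, \textsc{Hold} and \textsc{LateSync}, with the rounds that these rules give them. For \textsc{Late} and \textsc{LateSync} the round is $\infty$.

\emph{The set $E$.} A total conclusion has only total premises and does not come from \textsc{Renew}. Its derivation is therefore finite. It covers the whole subtree in $\rho$, and all actions of that subtree are in $E$. A conclusion that is not total comes from \textsc{Block} or has a premise that is not total. Its subtree in $\rho$ is therefore infinite or contains a \textsc{Block} node.

It follows from the rules that $E$ consists of live actions and is closed under predecessors. An action outside $E$ lies in a \textsc{Block} section, or is the release of a \textsc{Hold} section, or lies in the right subtree of a \textsc{Stuck} node. Unless it is the acquisition at a \textsc{Block} node, it is thus dead or has such an acquisition as a predecessor. No \textsc{Block} node lies inside a \textsc{LateSync} section, because such sections are total. So the lock of every \textsc{Block} node is in $P$.

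\emph{Early actions.} The bounds in the judgements ensure that rounds are monotone with respect to $\prec$. They also ensure that no early action lies beyond a use of \textsc{Renew}. Cutting the derivation at these uses leaves a finite tree, so there are finitely many early actions. Induction over this finite tree shows that the tuple at the root is their product, for each round and in depth-first order.

List the early actions round by round, with each round sorted. The resulting sequence $\sigma_0$ satisfies (S1). Since the tuple yields $(s,P)$, it also satisfies (S2), has value $s$, and ends with exactly the locks in $P$ held. In the case of $\mathcal U(t)$, the root is total and there are no late actions. Then $\sigma_0$ terminates, and we are done.

\emph{Late actions.} Group the late actions into \emph{units}: the outermost \textsc{LateSync} sections, and the single late events outside them. Each unit is finite. Program order induces a partial order on the countably many units in which each has finitely many predecessors. So the units can be listed in a finite or $\omega$-indexed sequence that respects this order.

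Append them to $\sigma_0$ in this way, each unit sorted. All sections inside a unit are typed by \textsc{LateSync}, so their locks lie outside $P$ and nested ones are distinct. We therefore obtain a schedule whose set of actions is $E$ and whose permanent locks are those in $P$. By the description of $E$ above, it is fair. It does not terminate, because the summary at the root is not total.

\emph{Recurring letters.} All late events lie in $A$. It remains to show that each $a\in A$ occurs infinitely often.

If $a\in D$ in a judgement, then either the judgement comes from \textsc{Late} for the event $a$, or $a\in D$ in one of its premises. Conclusions of \textsc{Renew} have $D=\emptyset$. So following $a$ gives a path that avoids \textsc{Renew}. This path is finite and ends in a late event $a$.

If $a\in c$ in a judgement, then $a\in c$ in one of its premises. Starting at the root, we obtain an infinite branch with $a\in c$ throughout. It uses \textsc{Renew} infinitely often, and each use puts $a$ into $D$. This gives an event $a$ that is reached without passing the next use of \textsc{Renew} on the branch. The events obtained in this way are pairwise distinct.

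The trace of our schedule thus has the signature $(s,A)$, and by Lemma~\ref{lem-sig}(b) it lies in $[s,A]$. \qed
\end{proof}

\end{document}
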